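\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cD}{\textup{\textbf{(D)}}}
\newcommand{\cC}{\textup{\textbf{(C)}}}
\newcommand{\Sk}{$\mathbf{(S)}_{k,H}$}

\begin{document}
\title{The Exact Exponent of the Stationary Density of Fractional SDEs and Its Optimal Remainder}
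\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Li, Panloup, and Sieber placed the stationary density $p_\infty$ of an SDE with additive fractional noise between two Gaussians with different, unspecified constants, for Lipschitz drifts that contract off the diagonal. We close this gap. For every Hurst parameter $H\in(0,1)$ we show that $\log p_\infty(y)=-V(y)+O(|y|^{1/(1+H)})$, where $V$ is a fractional quasi-potential. We also remove the contraction hypothesis. For merely dissipative Lipschitz drifts the same estimate holds if $H\leq\frac12$, whereas for $H>\frac12$ the remainder becomes $O(|y|^{2/(5-4H)})$. Both remainders are attained by smooth drifts. Finally, we bound the derivatives of $p_\infty$ pointwise in terms of $p_\infty$ itself.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and Main Results}

We study the tails of the stationary law of
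\begin{equation}\label{eq:sde}
dY_t=b(Y_t)\,dt+\sigma\,dB_t,
\end{equation}
where $B$ is a two-sided $n$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$ and $\sigma$ is an invertible matrix. A \emph{stationary solution} is a pair $(Y,B)$ of continuous processes indexed by $\R$ and satisfying \eqref{eq:sde}, such that $Y$ is strictly stationary and, for each $s$, $Y_s$ is conditionally independent of $B$ given $(B_t-B_s)_{t\leq s}$. These are the adapted solutions of \cite{Hai05,HO07}. We write $\pi$ for the law of $Y_0$ and $p_\infty$ for its density.

Li, Panloup, and Sieber \cite[Theorem 1.1]{LPS23} proved that
\begin{equation}\label{eq:lps}
C_1e^{-c_1|y|^2}\leq p_\infty(y)\leq C_2e^{-c_2|y|^2},\qquad |\partial^\alpha p_\infty(y)|\leq C_\alpha e^{-c_\alpha|y|^2}\quad(|\alpha|\leq k).
\end{equation}
Their hypothesis \Sk{} asks that $b\in\mathcal C^k$ be Lipschitz and contracting off the diagonal, that its derivatives grow at most exponentially, and, if $H>\frac12$ and $k\geq1$, that $D^kb$ satisfy a local H\"older bound. The two sides of \eqref{eq:lps} differ by a factor $e^{c|y|^2}$. This raises three questions:
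\begin{enumerate}[label=($\mathrm Q_{\arabic*}$)]
\item Is there a function $V$ with $-\log p_\infty(y)\sim V(y)$ as $|y|\to\infty$?
\item How large can $\log p_\infty+V$ be, and does this depend on the contraction hypothesis?
\item Are the derivatives of $p_\infty$ controlled by $p_\infty$ itself?
\end{enumerate}
The closest earlier work that we know of is the following.
\begin{enumerate}[label=($\mathrm Q_{\arabic*}$)]
\item Gaussian bounds have been extended to distributional drifts, for the density at finite times by Anzeletti, Galeati, Richard, and Tanr\'e \cite{AGRT25}, and for the tails of invariant measures by Mayorcas and M\k{a}dry \cite{MM25}. Boedihardjo, Geng, and Wang \cite{BGW26} found optimal powers in finite-time tail estimates for multiplicative noise. These results leave the constant in the exponent unspecified. For one-dimensional power-law potentials, Meerson and Sasorov \cite{MS24} used the non-rigorous optimal fluctuation method to predict that $-\log p_\infty$ is asymptotically a minimal action. Our function $V$ is the corresponding action, and is the fractional version of the quasi-potential of Freidlin and Wentzell \cite{FW12}.
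\item Varadhan-type estimates, such as those in \cite{GOT20}, give the leading order of finite-time densities as the noise vanishes. We know of no remainder estimate for the stationary density when $H\neq\frac12$.
\item Integration by parts formulas and shift Harnack inequalities at finite times were obtained by Wang \cite{Wan14} for Brownian noise and by Fan \cite{Fan15} for fractional noise. They control the logarithmic derivative of the density in an integrated sense.
\end{enumerate}

\subsection{Main Results}

We use two conditions on the drift. The second implies the first and is the contraction hypothesis of \cite{LPS23}.
\begin{itemize}
\item[\cD] $b$ is Lipschitz and there are $C,\kappa>0$ with $\langle b(y),y\rangle\leq C-\kappa|y|^2$ for all $y$.
\item[\cC] $b$ is Lipschitz and there are $C,\kappa>0$ with $\langle b(y)-b(z),y-z\rangle\leq C-\kappa|y-z|^2$ for all $y,z$.
\end{itemize}
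There is a unique stationary solution under \cC{} \cite{Hai05}. The same is true under \cD{} if $b$ is smooth and $H>\frac12$ \cite[Theorem 1.1]{HO07}. Our results apply to every stationary solution and do not use uniqueness.

\paragraph{The exact exponent.}
Let $(\cH,\|\cdot\|)$ be the Cameron--Martin space of $\omega=(\sigma B_t)_{t\leq0}$, and define
\begin{equation}\label{eq:V}
V(y)=\inf\Big\{\tfrac12\|h\|^2:\ d\phi=b(\phi)\,dt+dh\text{ has a bounded solution on }\R_-\text{ with }\phi(0)=y\Big\}.
\end{equation}
We shall see that $\sqrt V$ is Lipschitz and that $V(y)\asymp|y|^2$ for large $|y|$. Set
\begin{equation}\label{eq:theta}
\theta=\begin{cases}\dfrac1{1+H}&\text{if \cC{} holds or }H\leq\frac12,\\[2ex]
\dfrac2{5-4H}&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$ and assume \cD. Then every stationary solution of \eqref{eq:sde} has a continuous density, and there is a $C>0$ such that
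\[
e^{-V(y)-C(1+|y|)^\theta}\leq p_\infty(y)\leq e^{-V(y)+C(1+|y|)^\theta}\qquad\forall\,y\in\R^n.
\]
\end{theorem}

One might hope that $p_\infty$ equals $e^{-V}$ up to a polynomial factor. This is false, and $\theta$ cannot be lowered in either regime.

\begin{theorem}\label{thm:sharp}
Let $n\geq2$ and $\sigma=\mathrm{id}$. In each of the following cases there is a $c>0$ such that
\[
p_\infty(r\ee_1)\leq\exp\big(-V(r\ee_1)-cr^\theta\big)\qquad\text{for all large }r.
\]
\begin{enumerate}
\item $H\in(0,1)$, $\theta=\frac1{1+H}$, and $b$ is the drift \eqref{eq:ex1}. This drift is smooth, strictly contractive, and satisfies \Sk{} for every $k$.
\item $H\in(\frac12,1)$, $\theta=\frac2{5-4H}$, and $b$ is the drift \eqref{eq:ex2}. This drift satisfies \cD, and all its derivatives of positive order are bounded.
\end{enumerate}
\end{theorem}

\paragraph{Derivatives of the density.}

\begin{theorem}\label{thm:der}
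Let $H\in(0,1)$ and assume \cD. Then $p_\infty$ is positive and
\begin{equation}\label{eq:harnack}
|\log p_\infty(y)-\log p_\infty(z)|\leq C(1+|y|+|z|)\,|y-z|\qquad\forall\,y,z\in\R^n.
\end{equation}
If moreover $b\in\mathcal C^k$ and $|D^ib(y)|\leq Ce^{C|y|}$ for $2\leq i\leq k$, then $p_\infty\in\mathcal C^k$ and
\[
|\partial^\alpha p_\infty(y)|\leq e^{C(1+|y|)}p_\infty(y)\qquad\forall\,|\alpha|\leq k.
\]
If these derivatives of $b$ are bounded, then $|\partial^\alpha p_\infty(y)|\leq C(1+|y|)^{|\alpha|}p_\infty(y)$ for $|\alpha|\leq k$.
\end{theorem}

The proofs of the three theorems are completed in \S\ref{sec:proofs}.

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorems \ref{thm:main} and \ref{thm:der} imply \eqref{eq:lps} without the contraction and H\"older hypotheses. They also identify the constants. One may take any $c_1>\limsup V(y)/|y|^2$ and any $c_2,c_\alpha<\liminf V(y)/|y|^2$, and the thresholds for $c_1$ and $c_2$ are exact.
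\item Suppose that \cD{} holds and $b(y)=-\mathsf Ay+o(|y|)$ for a matrix $\mathsf A$. Then $-\log p_\infty(y)\sim\frac12\langle y,\Sigma^{-1}y\rangle$, where $\Sigma$ is the covariance of $\int_{-\infty}^0e^{s\mathsf A}\sigma\,dB_s$. Indeed, the paths in \eqref{eq:V} satisfy $\sup|\phi|\lesssim1+\|h\|$ by Lemma \ref{lem:orbit}. Hence $\phi(0)=\int_{-\infty}^0e^{s\mathsf A}\,dh_s+o(\|h\|)$ as $\|h\|\to\infty$, and the claim follows because $\sqrt V$ is Lipschitz.
\item The examples of Theorem \ref{thm:sharp} saturate the lower bound of Theorem \ref{thm:main}. We do not decide whether the upper bound on its own, or the case $n=1$, allows a smaller remainder.
\end{enumerate}
\end{remark}

\paragraph{On the method.}
Heuristically, the two exponents arise as follows. Confining the noise to an $\varepsilon$-tube around an optimal path for unit time costs $\varepsilon^{-1/H}$, while a deviation of size $\varepsilon$ changes the action by $|y|\varepsilon$. Balancing these gives $|y|^{1/(1+H)}$. This trade-off between small balls and Cameron--Martin balls goes back to Talagrand \cite{Tal93}. The second exponent comes from the memory of the noise. An optimal control still has size $|y|T^{2H-2}$ at time $-T$. Without contraction the optimal path may be unstable, so that following it from time $-T$ costs $T$, while joining it at that time costs $|y|^2T^{4H-4}$. The balance is $T=|y|^{2/(5-4H)}$. The main step of the proof is a decay estimate for almost optimal controls that is uniform under perturbations of the driving path (Proposition \ref{prop:decay}).

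\paragraph{Organization of the article.}
In \S\ref{sec:prelim} we collect Gaussian estimates and reduce the equation to integer times. In \S\ref{sec:shift} we derive a formula for $p_\infty(y+z)/p_\infty(y)$. The deterministic analysis of \eqref{eq:V} occupies \S\ref{sec:var}, and \S\ref{sec:proofs} proves the theorems.

\subsection{Notation}

Condition \cD{} is in force throughout, and $L$ is the Lipschitz constant of $b$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $n,H,\sigma,b$, the order of differentiation, and the stationary solution. The inner product of $\cH$ is $(\cdot,\cdot)$, and $(h,\omega)$ is the Paley--Wiener integral. Standard facts on Gaussian measures can be found in \cite{Bog98}. We put $\nu=(\frac12-H)_+$ and $\langle x\rangle=\sqrt{1+x^2}$, and $\ee_1,\dots,\ee_n$ is the standard basis.

For an integer $j\geq0$ and a continuous path $w:\R_-\to\R^n$, let $I_j=[-j-1,-j]$ and
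\[
|w|_j^2=|w(-j-1)-w(-j)|^2+\int_{I_j}|w(t)-w(-j)|^2\,dt.
\]
Finally, $P_j$ is the orthogonal projection onto $\cH_j=\{h\in\cH:h=0\text{ on }[-j,0]\}$. These spaces decrease with $j$, and $P_0=\mathrm{id}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Cameron--Martin Space}

\begin{lemma}\label{lem:cm}
Let $h\in\cH$, and let $J,s\geq1$ be integers.
\begin{enumerate}
\item $|h(t)-h(t')|\lesssim|t-t'|^H\|h\|$. In particular, $|h|_j\lesssim\|h\|$.
\item If $u\in\mathcal C_c^\infty(\R,\R^n)$, then the restriction $\chi$ of $\int_0^\cdot u$ to $\R_-$ lies in $\cH$, and $\|\chi\|^2\lesssim\int|\hat u(\xi)|^2|\xi|^{2H-1}d\xi$. If $u$ is supported in an interval of length $J$, then $\|\chi\|\lesssim J^\nu(\|u\|_{L^2}+\|\dot u\|_{L^2})$.
\item $\sum_{j=l}^{l+J-1}|h|_j^2\lesssim J^{(2H-1)_+}\|h\|^2$ for every $l\geq0$.
\item If $P_sh=0$ and $j\geq2s$, then $|h|_j\lesssim|2H-1|\,s^{1-H}j^{2H-2}\|h\|$.
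\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $n=1$ and $\sigma=1$. Then $h(t)=\E[B_tX]$ for some $X$ with $\E X^2=\|h\|^2$, which gives (i).

(ii) For a step function $f$ on $\R_-$ we have $\operatorname{Var}(\int f\,dB)=c_H\int|\hat f|^2|\xi|^{1-2H}d\xi$. By Plancherel and Cauchy--Schwarz,
\[
\Big|\int f\,d\chi\Big|^2\lesssim\operatorname{Var}\Big(\int f\,dB\Big)\int|\hat u|^2|\xi|^{2H-1}d\xi,
\]
which is the first claim. For the second, use $|\xi|^{2H-1}\leq1+\xi^2$ if $H\geq\frac12$. If $H<\frac12$, use $|\hat u|^2\leq J\|u\|_{L^2}^2$ on $\{|\xi|\leq1/J\}$ and $|\xi|^{2H-1}\leq J^{1-2H}$ elsewhere.

(iii) Fix $t\in[0,1]$. The variables $B_{-j-t}-B_{-j}$ have variance at most one, and their covariances are $O(|2H-1||j-j'|^{2H-2})$ for $|j-j'|\geq2$. By Schur's test, the covariance matrix of $J$ consecutive ones has norm $\lesssim J^{(2H-1)_+}$. Hence $\sum_j|h(-j-t)-h(-j)|^2\lesssim J^{(2H-1)_+}\|h\|^2$. Integrate against $dt+\delta_1(dt)$.

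(iv) By density we may take $X=\int f\,dB$ with a step function $f$ supported in $[-s,0]$. For $t\leq-2s$,
\[
\dot h(t)=H(2H-1)\int_{-s}^0f(t')|t-t'|^{2H-2}\,dt'=H(2H-1)\,(h,\chi).
\]
Here $\dot\chi(t')=\vartheta(t'/s)|t-t'|^{2H-2}$, and $\vartheta$ is a smooth cutoff that equals one on $[-1,0]$ and is supported in $[-\frac32,1]$. The function $\dot\chi(s\,\cdot)$ has fixed support and $\mathcal C^1$-norm $\lesssim|t|^{2H-2}$. Thus (ii) and scaling give $\|\chi\|\lesssim s^{1-H}|t|^{2H-2}$.
\end{proof}

We shall repeatedly condition on all but finitely many directions of the noise. Fix $s<0$. By conditional independence and the usual randomization lemma, we may realize the joint law of $(Y_s,\omega)$ as
\begin{equation}\label{eq:adapted}
Y_s=\yy(\omega,U),
\end{equation}
where $U$ is uniform and independent of $\omega$, and $\yy$ depends on $\omega$ only through its increments before time $s$. The process $Y$ on $[s,0]$ is then obtained by solving \eqref{eq:sde}.

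Let $F\subset\cH$ be finite-dimensional, with orthonormal basis $(f_i)$ and orthogonal projection $\Pi$. Put $\Pi\omega=\sum_i(f_i,\omega)f_i$ and $\omega^\perp=\omega-\Pi\omega$. Then $\Pi\omega$ is a standard Gaussian vector in $F$, independent of $(\omega^\perp,U)$. If the elements of $F$ are constant on $(-\infty,s]$, then $Y_s=\yy(\omega^\perp,U)$.

\subsection{The Equation at Integer Times}

Choose $\tau\in(0,1]$ with $e^{L\tau}\leq\frac32$. Fix a smooth non-decreasing function $\psi:\R\to[-1,0]$ such that $\dot\psi$ is supported in $(-\tau,-\tau/2)$ and has integral one. Put $\psi_j=\psi(\cdot+j)$. For $v\in\R^n$, the path $v\psi_j$ lies in $\cH_j$, varies only inside $I_j$, and has norm $\lesssim|v|$.

Let $S_j(x,w)$ be the value at time $-j$ of the solution of $d\phi=b(\phi)\,dt+dw$ with $\phi(-j-1)=x$.

\begin{lemma}\label{lem:step}
There is a $\rho\in(0,1)$ such that the following hold.
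\begin{enumerate}
\item $|S_j(x,w)-S_j(x',w')|\lesssim|x-x'|+|w-w'|_j$.
\item The map $v\mapsto S_j(x,w+v\psi_j)-v$ is $\frac12$-Lipschitz. Hence, for every $z$, there is a unique $v$ with $S_j(x,w+v\psi_j)=z$, and $|v|\leq2|z-S_j(x,w)|$.
\item $|S_j(x,w)|\leq\rho|x|+C(1+|w|_j)$. Under \cC{} we also have
\[
|S_j(x,w)-S_j(x',w')|\leq\rho|x-x'|+C(1+|w-w'|_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Gr\"onwall's lemma for $\phi-(w-w(-j-1))$. In (ii), the solutions for $v$ and $v'$ agree up to time $-j-\tau$. By Gr\"onwall's lemma, their drift integrals then differ by at most $(e^{L\tau}-1)|v-v'|$. For (iii), differentiate $|\phi|^2$ when $w=0$, and $|\phi-\phi'|^2$ when $w=w'$. Then apply (i).
\end{proof}

Set
\[
m_j(w)=\Big(\sum_{l\geq0}\rho^l|w|_{j+l}^2\Big)^{1/2},
\]
and call $w$ \emph{tempered} if $m_0(w)<\infty$. An \emph{orbit} of $w$ is a sequence $(x_j)_{j\geq0}$ with $x_j=S_j(x_{j+1},w)$ for all $j$ and $\liminf_j\rho^j|x_j|=0$. Almost surely $\omega$ is tempered and, by stationarity, $(Y_{-j})_{j\geq0}$ is an orbit of $\omega$.

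\begin{lemma}\label{lem:orbit}
Every tempered path $w$ has an orbit, and every orbit satisfies $|x_j|\lesssim1+m_j(w)$. Under \cC, orbits $x,x'$ of tempered paths $w,w'$ satisfy $|x_j-x_j'|\lesssim1+m_j(w-w')$.
\end{lemma}

\begin{proof}
Iterating Lemma \ref{lem:step}(iii) gives the first bound. It implies $\rho^j|x_j|\to0$, so the second bound follows in the same way. For existence, start at $0$ at time $-J$. The same iteration bounds the value at time $-j$ by $C(1+m_j(w))$, and we extract a diagonal subsequence as $J\to\infty$.
\end{proof}

For tempered $w$ define
\[
V_w(y)=\inf\big\{\tfrac12\|g\|^2:\ g\in\cH,\ w+g\text{ has an orbit with }x_0=y\big\}.
\]
By Lemmas \ref{lem:cm}(i) and \ref{lem:orbit}, the orbits of $h\in\cH$ correspond exactly to the bounded solutions in \eqref{eq:V}. Thus $V_0=V$ and $|y|\lesssim1+\sqrt{V(y)}$. Adding $v\psi_0$ to a control and using Lemma \ref{lem:step}(ii), we also get
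\begin{equation}\label{eq:Vlip}
\sqrt{V_w(y)}\lesssim1+|y|+m_0(w),\qquad\big|\sqrt{V(y)}-\sqrt{V(z)}\big|\lesssim|y-z|.
\end{equation}

\subsection{Two Gaussian Integrals}

Both bounds in Theorem \ref{thm:main} will be controlled by the same Fredholm determinant.

\begin{lemma}\label{lem:gauss}
Let $q(w)=\sum_j\lambda_j|w|_j^2$, where $\lambda_j\geq0$ and $\Delta=\sum_j\lambda_j^{1/(1+2H)}<\infty$.
\begin{enumerate}
\item There is an $\cH$-valued random variable $h=h(\omega)$ such that
\[
\E\exp\big(\tfrac12\|h\|^2+\tfrac12q(\omega-h)\big)\leq e^{C\Delta}.
\]
\item If $\Pi$ is an orthogonal projection of rank $d$ in $\cH$, then $\E\exp(-q(\omega)-\|\Pi\omega\|^2)\geq e^{-C(\Delta+d)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|w|_j=|\Lambda_jw|$, with $\Lambda_j$ a linear map into $\R^n\oplus L^2(I_j,\R^n)$, and let $M_j=\Lambda_j^*\Lambda_j$ on $\cH$. The non-zero eigenvalues of $M_j$ are those of the covariance operator of $\Lambda_j\omega$. Approximating $\omega$ on $I_j$ by a step function with $N$ equal steps shows that the eigenvalues of index greater than $n(N+1)$ have sum $\lesssim N^{-2H}$. So the $i$th eigenvalue is $\lesssim i^{-1-2H}$, and for all $\lambda\geq0$,
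\[
\log\det(1+\lambda M_j)\leq\int_0^\infty\log(1+C\lambda x^{-1-2H})\,dx\lesssim\lambda^{1/(1+2H)}.
\]
For non-negative trace class operators, $\det(1+M'+M'')\leq\det(1+M')\det(1+M'')$. Hence $M=\sum_j\lambda_jM_j$ satisfies $\det(1+2M)\leq e^{C\Delta}$.

Let $(f_i)$ be an orthonormal eigenbasis of $M$ with eigenvalues $\mu_i$, and let $\xi_i=(f_i,\omega)$. Expanding $\omega$ in this basis gives, almost surely, $q(\omega-h)=\sum_i\mu_i(\xi_i-(f_i,h))^2$ for all $h\in\cH$. For $h=\sum_i\frac{\mu_i}{1+\mu_i}\xi_if_i$, the expectation in (i) equals
\[
\E\exp\Big(\frac12\sum_i\frac{\mu_i}{1+\mu_i}\xi_i^2\Big)=\det(1+M)^{1/2}.
\]
Diagonalizing $M+\Pi$ in the same way, the expectation in (ii) equals $\det(1+2M+2\Pi)^{-1/2}$. This is at least $3^{-d/2}\det(1+2M)^{-1/2}$.
\end{proof}

\section{A Shift Formula for the Stationary Density}\label{sec:shift}

We adapt the backward coupling of Wang \cite{Wan14}, see also \cite{Fan15}. Our control is assembled from deterministic smooth bumps on dyadic intervals. Its Cameron--Martin norm is therefore bounded for every $H$, with no regularity of $b$ beyond Lipschitz continuity.

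Let $t_j=-\tau2^{-j}$ and $\chi_j(t)=\psi(2^jt)$ for $j\geq0$. Then $\dot\chi_j$ is supported in $(t_j,t_{j+1})$, and $\|v\chi_j\|\lesssim2^{jH}|v|$ by Lemma \ref{lem:cm}(ii). Define Gaussian vectors $G_j\in\R^n$ by $\langle v,G_j\rangle=(v\chi_j,\omega)$, and put
\[
R=\sum_{j\geq0}2^{-j}|G_j|+\sup_{t\in[-1,0]}|Y_t|.
\]
We write $\E_y$ for regular conditional expectation given $Y_0=y$. In this section we use \eqref{eq:adapted} with $s=-1$.

\begin{lemma}\label{lem:cond}
The measure $\pi$ has a density $p_\infty$, and $\E_y[e^{cR^2}]\leq C/p_\infty(y)$ for $\pi$-a.e.\ $y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orbit} and Gr\"onwall's lemma, $\sup_{[-1,0]}|Y|\lesssim1+m_1(\omega)+\sup_{[-1,0]}|\omega|$. Since $\sum_j2^{-j(1-H)}<\infty$, Fernique's theorem shows that $R$ has Gaussian tails.

Take $F=\{v\psi:v\in\R^n\}$ and write $\Pi\omega=\zeta\psi$. The vector $\zeta$ has a non-degenerate Gaussian density $\varphi$. Let $R^\perp$ be the value of $R$ computed with $\omega^\perp$ in place of $\omega$. Then $|R-R^\perp|\lesssim|\zeta|$, so $R^\perp$ has Gaussian tails too. For a Borel set $D$ and small $c$,
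\[
\E\big[e^{cR^2}\mathbf 1_D(Y_0)\big]\leq\E\Big[e^{2c(R^\perp)^2}\int\mathbf 1_D\big(S_0(Y_{-1},\omega^\perp+v\psi)\big)e^{Cc|v|^2}\varphi(v)\,dv\Big]\lesssim\operatorname{Leb}(D).
\]
In the last step we used that $v\mapsto S_0(Y_{-1},\omega^\perp+v\psi)$ has a $2$-Lipschitz inverse.
\end{proof}

Given $z\in\R^n$, define $\eta$ on $[-\tau,0)$ by $\eta_{-\tau}=0$ and, successively for $j\geq0$,
\[
v_j=z-\eta_{t_j},\qquad\dot\eta_t=b(Y_t+\eta_t)-b(Y_t)+v_j\dot\chi_j(t)\quad\text{on }[t_j,t_{j+1}].
\]
Integrating, we find
\begin{equation}\label{eq:vj}
v_0=z,\qquad v_{j+1}=-\int_{t_j}^{t_{j+1}}\big(b(Y_s+\eta_s)-b(Y_s)\big)\,ds,
\end{equation}
and therefore
\begin{equation}\label{eq:volterra}
\eta_t=(1+\psi(t))z+\int_{-\tau}^tK(t,s)\big(b(Y_s+\eta_s)-b(Y_s)\big)\,ds.
\end{equation}
Here, for $t\in[t_j,t_{j+1}]$, the kernel $K(t,\cdot)$ equals $1$ on $[t_j,t]$, equals $|\chi_j(t)|$ on $[t_{j-1},t_j)$ if $j\geq1$, and vanishes elsewhere. Since $0\leq K\leq1$, Gr\"onwall's lemma gives $|\eta|\leq\frac32|z|$. It follows that $|v_j|\lesssim2^{-j}|z|$ and that $\eta_t\to z$ as $t\uparrow0$. In particular
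\[
\cE^z=\exp\Big(-\sum_j\langle v_j,G_j\rangle-\frac12\Big\|\sum_jv_j\chi_j\Big\|^2\Big)
\]
is well defined, positive, continuous in $z$, and at most $e^{C|z|R}$.

\begin{proposition}\label{prop:shift}
The density has a positive continuous version. For almost every $y$,
\begin{equation}\label{eq:shift}
p_\infty(y+z)=p_\infty(y)\,\E_y[\cE^z]\qquad\forall\,z\in\R^n.
\end{equation}
\end{proposition}

\begin{proof}
Fix $z$ and $m\geq0$. Let $F$ be spanned by the paths $v\chi_j$ with $j\leq m$, and write $\Pi\omega=\sum_{j\leq m}\zeta_j\chi_j$. The density of $\zeta$ is proportional to $\exp(-\frac12\|\sum_j\zeta_j\chi_j\|^2)$. Given $(\omega^\perp,U)$, the vector $v_j$ depends only on $\zeta_0,\dots,\zeta_{j-1}$. So the map $(\zeta_j)\mapsto(\zeta_j+v_j)$ preserves Lebesgue measure.

Let $Y^{(m)}$ be the solution driven by $\omega+\sum_{j\leq m}v_j\chi_j$ from $Y_{-1}$, and let $\cE^z_m$ be $\cE^z$ with both sums truncated at $m$. Changing variables gives $\E f(Y_0)=\E[f(Y_0^{(m)})\cE_m^z]$ for bounded continuous $f$. Since $Y^{(m)}=Y+\eta$ on $[-\tau,t_{m+1}]$, we have $Y_0^{(m)}\to Y_0+z$. By dominated convergence, $\E f(Y_0)=\E[f(Y_0+z)\cE^z]$.

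Thus, for each $z$, the identity in \eqref{eq:shift} holds for almost every $y$. By Fubini's theorem, for almost every $y$ it holds for almost every $z$. Choose such a $y$ at which $p_\infty(y)>0$ and the bound of Lemma \ref{lem:cond} holds. The right-hand side of \eqref{eq:shift} is then positive and continuous in $z$, which provides the required version. For this version, continuity extends the identity to all $z$.
\end{proof}

\section{The Variational Problem}\label{sec:var}

This section is deterministic. Let $r\geq2$ and $|y|\leq r$, and let $w$ be tempered. Fix $g\in\cH$ and an orbit $x$ of $w+g$ such that
\begin{equation}\label{eq:almost}
x_0=y,\qquad\tfrac12\|g\|^2\leq V_w(y)+1.
\end{equation}
Put $a=2$ if \cC{} holds or $H=\frac12$, and $a=2-2H$ otherwise. Let $T=2^{i_*}$ be the smallest power of two with $rT^{-a}\leq r^{\theta/2}$. Then $i_*\geq1$ and
\begin{equation}\label{eq:T}
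rT^{-a}\asymp r^{\theta/2}.
\end{equation}
Finally, set $A=1+\max_{j\leq T}m_j(w)$. No constant below depends on $r$, $y$, $w$, or $g$.

\subsection{Decay of Almost Optimal Controls}

\begin{proposition}\label{prop:decay}
We have
\begin{equation}\label{eq:decay}
\|P_jg\|\lesssim r(1+j)^{-a}+A\qquad(0\leq j\leq T).
\end{equation}
Moreover, every orbit $x'$ of a tempered path $w'$ satisfies
\begin{equation}\label{eq:join}
|x_T'-x_T|\lesssim r^{\theta/2}+A+m_T(w'-w-g).
\end{equation}
\end{proposition}

\begin{proof}
Write $E_j=\|P_jg\|$. This sequence is non-increasing, and $E_0\lesssim r+A$ by \eqref{eq:Vlip}.

\emph{Step 1: a competitor.} Let $i\leq j$, put $\bar g=g-P_jg$, and take an orbit $\bar x$ of $w+\bar g$. By Lemma \ref{lem:step}(ii) there is a $v$ with
\[
S_i(\bar x_{i+1},w+\bar g+v\psi_i)=x_i,\qquad|v|\leq2|x_i-\bar x_i|.
\]
Since $\bar g=g$ on $[-i,0]$, the sequence $(x_0,\dots,x_i,\bar x_{i+1},\dots)$ is an orbit of $w+\bar g+v\psi_i$. Hence $\|g\|^2\leq2+\|\bar g+v\psi_i\|^2$ by \eqref{eq:almost}. As $\|\bar g\|^2=\|g\|^2-E_j^2$ and $v\psi_i\in\cH_i$, this gives
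\begin{equation}\label{eq:compete}
E_j^2\lesssim1+\|(P_i-P_j)g\|\,|x_i-\bar x_i|+|x_i-\bar x_i|^2.
\end{equation}

\emph{Step 2: the contracting case.} Assume \cC. Lemma \ref{lem:orbit} gives \eqref{eq:join} at once. It also gives
\[
|x_i-\bar x_i|\lesssim1+m_i(P_jg)\lesssim1+\rho^{(j-i)/2}E_j,
\]
because $P_jg$ vanishes on $[-j,0]$. Thus \eqref{eq:compete} yields $E_j^2\lesssim(1+E_i)(1+\rho^{(j-i)/2}E_j)$, and so
\[
E_j\lesssim\rho^{(j-i)/2}(1+E_i)+(1+E_i)^{1/2}.
\]
For a large fixed $l$ we get $E_{i+l}\leq\frac12E_i+C$ for all $i$. Therefore $E_j\lesssim2^{-j/l}E_0+1$, which implies \eqref{eq:decay}.

\emph{Step 3: a recursion in the remaining case.} From now on suppose that \cC{} fails. Taking $i=j$ in \eqref{eq:compete} and using Lemma \ref{lem:orbit}, we obtain
\begin{equation}\label{eq:Ej}
E_j\lesssim A+m_j(g)+m_j(P_jg)\qquad(j\leq T).
\end{equation}
We shall average this over dyadic blocks. Put
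\[
\epsilon_{-1}=E_0,\qquad\epsilon_i=E_{2^i}\quad(i\geq0),\qquad\Sigma_i=\sum_{l=-1}^i2^{l(1-H)}\epsilon_l,
\]
and let $J=2^i$ with $i\geq1$.

Since $P_{j+l+1}g$ vanishes on $I_{j+l}$, we have
\[
|P_jg|_{j+l}^2=|(P_j-P_{j+l+1})g|_{j+l}^2\lesssim E_j^2-E_{j+l+1}^2.
\]
Summation over $j$ telescopes, so
\begin{equation}\label{eq:telescope}
\sum_{j\geq J}m_j(P_jg)^2\lesssim\sum_{l\geq0}\rho^l(l+1)E_J^2\lesssim\epsilon_i^2.
\end{equation}
Next write $g-P_{J/2}g=\sum_{l=0}^{i-1}g_l$, where $g_0=g-P_1g$ and $g_l=(P_{2^{l-1}}-P_{2^l})g$ for $l\geq1$. Then $P_{2^l}g_l=0$ and $\|g_l\|\leq\epsilon_{l-1}$. By Lemma \ref{lem:cm}(iv),
\begin{equation}\label{eq:mj}
m_j(g)\leq m_j(P_{J/2}g)+C|2H-1|J^{2H-2}\Sigma_i\qquad(j\geq J).
\end{equation}
By Lemma \ref{lem:cm}(iii), with $\gamma=\min(\frac12,1-H)$,
\begin{equation}\label{eq:average}
\frac1J\sum_{j=J}^{2J-1}m_j(P_{J/2}g)^2\lesssim J^{-2\gamma}\epsilon_{i-1}^2.
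\end{equation}
Now average the square of \eqref{eq:Ej} over $J\leq j<2J$, and use \eqref{eq:telescope}--\eqref{eq:average} together with $E_j\geq\epsilon_{i+1}$. For $1\leq i<i_*$ this gives
\begin{equation}\label{eq:rec}
\epsilon_{i+1}\lesssim A+2^{-i\gamma}\epsilon_{i-1}+|2H-1|2^{-i(2-2H)}\Sigma_i.
\end{equation}

\emph{Step 4: solving the recursion.} Multiplying \eqref{eq:rec} by $2^{(i+1)(1-H)}$, we find
\[
\Sigma_{i+1}\leq(1+C2^{-i\gamma})\Sigma_i+C2^{i(1-H)}A.
\]
Since $\prod_i(1+C2^{-i\gamma})<\infty$ and $\Sigma_1\lesssim r+A$, it follows that $\Sigma_i\lesssim r+2^{i(1-H)}A$ for $i\leq i_*$. Hence
\begin{equation}\label{eq:sigma}
|2H-1|2^{-i(2-2H)}\Sigma_i\lesssim r2^{-ia}+A,
\end{equation}
where the left-hand side vanishes if $H=\frac12$. By \eqref{eq:rec}, the ratios $u_i=\epsilon_i/(r2^{-ia}+A)$ satisfy $u_{i+1}\leq C+C2^{-i\gamma}u_{i-1}$. Since $u_0,u_1\lesssim1$, they are bounded. This proves \eqref{eq:decay}.

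Finally, \eqref{eq:mj} with $j=J=T$, together with \eqref{eq:sigma} and \eqref{eq:decay}, gives $m_T(g)\lesssim rT^{-a}+A$. By Lemma \ref{lem:orbit},
\[
|x_T|+|x'_T|\lesssim A+m_T(g)+m_T(w'-w-g),
\]
and \eqref{eq:join} follows from \eqref{eq:T}.
\end{proof}

\subsection{The Cost of Correcting a Control}

Let $\beta=2a+1-2\nu$, and define
\[
N_j=\big(r^2(1+j)^{-\beta}\big)^{\frac1{2+2H}},\qquad
\lambda_j=\begin{cases}N_j^{1+2H},&j\leq T,\\ \rho^{j-T},&j>T,\end{cases}\qquad
Q(w)=\sum_{j\geq0}\lambda_j|w|_j^2.
\]
These weights depend on $r$, but not on $y$, $w$, or $g$. The next lemma is where the value of $\theta$ is determined.

\begin{lemma}\label{lem:weights}
We have $\sum_{j\leq T}N_j\lesssim r^\theta$, and there is an $\varepsilon>0$ such that
\begin{equation}\label{eq:lambda}
\lambda_j\gtrsim T^{2\nu}\Big(\frac T{1+j}\Big)^{\varepsilon}\qquad(j\leq T).
\end{equation}
Consequently, $T\lesssim r^\theta$, $\sum_j\lambda_j^{1/(1+2H)}\lesssim r^\theta$, and $A^2\lesssim1+Q(w)$.
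\end{lemma}

\begin{proof}
If $a=2$, then $\beta>4$. If $a=2-2H$ and $H<\frac12$, then $\beta=4-2H$. In both cases $\beta>2+2H$, so $\sum_jN_j\lesssim r^{1/(1+H)}$. In the remaining case $H>\frac12$ and $\beta=5-4H<2+2H$. Then \eqref{eq:T} gives $T\asymp r^{2/\beta}=r^\theta$, whence $N_T\asymp1$ and $\sum_{j\leq T}N_j\asymp TN_T\asymp r^\theta$.

In all cases $TN_T\lesssim r^\theta$, while \eqref{eq:T} shows that $\lambda_TN_T\asymp r^2T^{-\beta}\asymp r^\theta T^{2\nu-1}$. Thus $\lambda_T\gtrsim T^{2\nu}$, and \eqref{eq:lambda} follows with $\varepsilon=\beta\frac{1+2H}{2+2H}$. In particular $N_j\gtrsim1$ and $\lambda_j\gtrsim1$ for $j\leq T$, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:cost}
For all $v_0,\dots,v_T\in\R^n$, the path $\kk=\sum_{j\leq T}v_j\psi_j$ satisfies
\[
|(g,\kk)|+\|\kk\|^2\lesssim r^\theta+A^2+\sum_{j<T}\lambda_j|v_j|^2+|v_T|^2.
\]
\end{lemma}

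\begin{proof}
By \eqref{eq:decay} and \eqref{eq:T}, $|(g,v_T\psi_T)|\lesssim(r^{\theta/2}+A)|v_T|$. We may therefore assume $v_T=0$.

Let $D_0=\{0\}$ and $D_i=\{2^{i-1},\dots,2^i-1\}$ for $1\leq i\leq i_*$. Put $\kk_i=\sum_{j\in D_i}v_j\psi_j$ and $W_i^2=\sum_{j\in D_i}|v_j|^2$. Lemma \ref{lem:cm}(ii) gives $\|\kk_i\|\lesssim2^{i\nu}W_i$. By Cauchy--Schwarz and \eqref{eq:lambda},
\[
\|\kk\|^2\leq\Big(\sum_i\|\kk_i\|\Big)^2\lesssim\sum_i2^{\varepsilon(i_*-i)}2^{2i\nu}W_i^2\lesssim\sum_{j<T}\lambda_j|v_j|^2.
\]
Since $\kk_i\in\cH_{\min D_i}$, the bound \eqref{eq:decay} yields
\[
|(g,\kk)|\lesssim A\sum_i\|\kk_i\|+\sum_ir2^{-i(a-\nu)}W_i.
\]
The first term is at most $A^2+(\sum_i\|\kk_i\|)^2$. The second is at most
\[
\sum_i\Big(\lambda_{2^i}W_i^2+\frac{r^22^{-i(\beta-1)}}{\lambda_{2^i}}\Big)\lesssim\sum_{j<T}\lambda_j|v_j|^2+\sum_i2^iN_{2^i},
\]
and $\sum_i2^iN_{2^i}\lesssim r^\theta$ by Lemma \ref{lem:weights}.
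\end{proof}

\begin{proposition}\label{prop:stability}
For every tempered $w$ and $|y|\leq r$, we have $V(y)\leq V_w(y)+Cr^\theta+CQ(w)$.
\end{proposition}

\begin{proof}
Let $\bar x$ be an orbit of $g$. Using Lemma \ref{lem:step}(ii), choose $v_0,\dots,v_T$ such that
\[
S_j(x_{j+1},g+v_j\psi_j)=x_j\quad(j<T),\qquad S_T(\bar x_{T+1},g+v_T\psi_T)=x_T.
\]
Then $|v_j|\lesssim|w|_j$ for $j<T$ by Lemma \ref{lem:step}(i), and $|v_T|\leq2|\bar x_T-x_T|\lesssim r^{\theta/2}+A$ by \eqref{eq:join}. With $\kk=\sum_{j\leq T}v_j\psi_j$, the sequence $(x_0,\dots,x_T,\bar x_{T+1},\dots)$ is an orbit of $g+\kk$. Hence $V(y)\leq\frac12\|g+\kk\|^2$. We conclude by \eqref{eq:almost} and Lemmas \ref{lem:weights} and \ref{lem:cost}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:der}}

By Lemma \ref{lem:cond} and Proposition \ref{prop:shift}, there is a $C_0$ such that the continuous function $\ell=\sqrt{\log(C_0/p_\infty)}$ is at least one and $\E_ye^{cR^2}\leq e^{\ell(y)^2}$ for almost every $y$. For such $y$, all $m\geq1$, and all $t\geq0$,
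\begin{equation}\label{eq:moments}
\E_yR^m\leq C_m\ell(y)^m,\qquad\E_ye^{tR}\leq e^{C(t\ell(y)+t^2)}.
\end{equation}
The first bound follows from Markov's inequality. For the second, use $tR\leq\delta cR^2+t^2/(4c\delta)$ with $\delta=t/(t+\ell(y))$ and apply Jensen's inequality.

Since $\cE^z\leq e^{C|z|R}$, the formula \eqref{eq:shift} gives
\[
\ell(y)^2-\ell(y+z)^2\leq C|z|\ell(y)+C|z|^2.
\]
By continuity this holds for all $y$ and $z$. Exchanging $y$ and $y+z$, we see that $\ell^2$ is locally Lipschitz with $|\nabla\ell^2|\leq C\ell$. So $\ell$ is Lipschitz and $\ell(y)\lesssim1+|y|$. This proves \eqref{eq:harnack}.

Now let $b\in\mathcal C^k$, $|z|\leq1$, and $1\leq|\alpha|\leq k$. Differentiating \eqref{eq:volterra} shows that $\partial_z^\alpha\eta$ solves a linear Volterra equation whose coefficient is bounded by $L$. Its forcing term is bounded by a polynomial in the lower-order derivatives of $\eta$ and in $|D^ib(Y+\eta)|$, $2\leq i\leq|\alpha|$. Induction, Gr\"onwall's lemma, and \eqref{eq:vj} give $|\partial_z^\alpha v_j|\leq2^{-j}\Theta$. Here $\Theta=Ce^{CR}$ under exponential growth, and $\Theta=C$ if the derivatives are bounded. Thus $z\mapsto\cE^z$ is $\mathcal C^k$ and
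\[
|\partial_z^\alpha\cE^z|\lesssim\big(\Theta^2(1+R)\big)^{|\alpha|}e^{C|z|R}.
\]
We may therefore differentiate \eqref{eq:shift} under $\E_y$. It follows that $p_\infty\in\mathcal C^k$ and that, for almost every $y$,
\[
|\partial^\alpha p_\infty(y)|\lesssim p_\infty(y)\,\E_y\big[(\Theta^2(1+R))^{|\alpha|}\big].
\]
Both derivative bounds follow from \eqref{eq:moments}, the estimate $\ell(y)\lesssim1+|y|$, and continuity.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix $y$ and put $r=|y|+2$. Let $T$, $\lambda_j$, and $Q$ be as in \S\ref{sec:var}.

\paragraph{The upper bound.}
Almost surely, for every $h\in\cH$, the sequence $(Y_{-j})$ is an orbit of $(\omega-h)+h$, so that $V_{\omega-h}(Y_0)\leq\frac12\|h\|^2$. On $\{|Y_0|\leq r\}$, Proposition \ref{prop:stability} therefore gives
\[
V(Y_0)\leq\tfrac12\|h\|^2+CQ(\omega-h)+Cr^\theta\qquad\forall\,h\in\cH.
\]
Choose $h$ as in Lemma \ref{lem:gauss}(i), with $q=2CQ$. By Lemma \ref{lem:weights},
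\[
\int_{|z|\leq r}e^{V(z)}p_\infty(z)\,dz\leq e^{Cr^\theta}.
\]
By \eqref{eq:Vlip} and \eqref{eq:harnack}, the oscillation of $V+\log p_\infty$ on the ball of radius $1/r$ around $y$ is bounded by a constant. Hence $e^{V(y)}p_\infty(y)\lesssim r^ne^{Cr^\theta}$, which is the upper bound.

\paragraph{The lower bound.}
Take $g$ and $x$ as in \eqref{eq:almost} with $w=0$, so that $A=1$. We bound from below the joint density $\mathsf p$ of $(Y_0,Y_{-1},\dots,Y_{-T})$ at points $x'=(x_0',\dots,x_T')$ with
\begin{equation}\label{eq:box}
|x_j'-x_j|\leq\lambda_j^{-1/2}\qquad(0\leq j\leq T).
\end{equation}

\emph{Step 1: a formula for the joint density.} Use \eqref{eq:adapted} with $s=-T-1$. Let $F$ be spanned by the $d=n(T+1)$ paths $\ee_l\psi_j$ with $j\leq T$. By Lemma \ref{lem:step}(ii), for every path $w$ there is a unique $\kk(w)=\sum_{j\leq T}v_j\psi_j\in F$ such that the solution driven by $w+\kk(w)$, started from $\yy(w,U)$ at time $-T-1$, visits $x_j'$ at time $-j$ for all $j\leq T$. By uniqueness,
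\begin{equation}\label{eq:equivariant}
\kk(w+f)=\kk(w)-f\qquad\forall\,f\in F.
\end{equation}

Write $\Pi\omega=\sum_j\zeta_j\psi_j$. The density of $\zeta$ is
\[
(2\pi)^{-d/2}(\det\Gamma)^{1/2}\exp\Big(-\frac12\Big\|\sum_j\zeta_j\psi_j\Big\|^2\Big),
\]
where $\Gamma$ is the Gram matrix of the paths $\ee_l\psi_j$. Since $\zeta_j$ is the increment of $\sum_i\zeta_i\psi_i$ over $I_j$, Lemma \ref{lem:cm}(i) shows that each of these paths has distance at least $c$ from the span of the others. Hence $\det\Gamma\geq c^{2d}$.

Given $(\omega^\perp,U)$, the map $\zeta\mapsto(Y_{-j})_{j\leq T}$ is a bi-Lipschitz bijection. It is block triangular, and its diagonal blocks are $\frac32$-Lipschitz, so its Jacobian is at most $(3/2)^d$. Consequently, for almost every $x'$,
\[
\mathsf p(x')\geq e^{-CT}\,\E\exp\big(-\tfrac12\|\kk(\omega^\perp)\|^2\big).
\]

\emph{Step 2: a Cameron--Martin shift.} Shift $\omega$ by $g^\perp=g-\Pi g$. This multiplies the integrand by $\exp(-(g^\perp,\omega)-\frac12\|g^\perp\|^2)$ and replaces $\kk(\omega^\perp)$ by $\kk(\omega^\perp+g^\perp)$. By \eqref{eq:equivariant}, the latter equals $\Pi g+\Pi\omega+\kk$, where $\kk=\kk(\omega+g)$. Expanding the square, we obtain
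\begin{equation}\label{eq:joint}
\mathsf p(x')\geq e^{-CT}\,\E\exp\Big(-\tfrac12\|g\|^2-(g,\omega)-(g,\kk)-\tfrac12\|\Pi\omega+\kk\|^2\Big).
\end{equation}

\emph{Step 3: the size of $\kk$.} Let $v_j$ be the coefficients of $\kk$. For $j<T$ we have $x_j=S_j(x_{j+1},g)$ and $\lambda_{j+1}\asymp\lambda_j$. So Lemma \ref{lem:step} and \eqref{eq:box} give
\[
|v_j|\leq2|S_j(x_{j+1}',\omega+g)-x_j'|\lesssim|\omega|_j+\lambda_j^{-1/2}.
\]
For $j=T$, apply \eqref{eq:join} to the orbit $(Y_{-j})$ of $\omega$. It shows that, almost surely,
\[
|S_T(\yy(\omega,U),\omega)-x_T|\lesssim r^{\theta/2}+m_T(\omega-g).
\]
The laws of $(\omega,U)$ and $(\omega+g,U)$ are equivalent, so this remains true almost surely with $\omega+g$ in place of $\omega$. Hence $|v_T|\lesssim r^{\theta/2}+m_T(\omega)$. Since $m_T(\omega)^2\lesssim Q(\omega)$ and $T\lesssim r^\theta$, Lemma \ref{lem:cost} gives
\[
|(g,\kk)|+\|\kk\|^2\lesssim r^\theta+Q(\omega).
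\]

\emph{Step 4: conclusion.} Inserting this into \eqref{eq:joint}, we get
\[
\mathsf p(x')\geq e^{-V(y)-Cr^\theta}\,\E\exp\big(-(g,\omega)-CQ(\omega)-\|\Pi\omega\|^2\big).
\]
By the symmetry $\omega\mapsto-\omega$, the factor $e^{-(g,\omega)}$ can be replaced by $\cosh(g,\omega)\geq1$. Lemmas \ref{lem:gauss}(ii) and \ref{lem:weights} now show that $\mathsf p(x')\geq e^{-V(y)-Cr^\theta}$ almost everywhere on the set \eqref{eq:box}.

It remains to integrate over $x_1',\dots,x_T'$. Their range has volume at least
\[
\prod_{j=1}^Tc\lambda_j^{-n/2}\geq\exp\Big(-C\sum_{j\leq T}N_j\Big)\geq e^{-Cr^\theta}.
\]
Thus $p_\infty\geq e^{-V(y)-Cr^\theta}$ almost everywhere in a neighbourhood of $y$, and by continuity at $y$ itself.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $Z_t=\int_{-\infty}^te^{s-t}\,dB_s$ be the stationary fractional Ornstein--Uhlenbeck process. Superscripts denote coordinates. Put $\varsigma^2=\operatorname{Var}Z_0^1$ and $\varrho(t)=\varsigma^{-2}\E[Z_t^1Z_0^1]$. The process $\tilde Z_t=Z_t^1-\varrho(t)Z_0^1$ is independent of $Z_0^1$.

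Both of our drifts satisfy $b(x\ee_1)=-x\ee_1$ for $x\in\R$. Hence $\phi(t)=r\varrho(t)\ee_1$ is a bounded solution driven by $h(t)=r\varsigma^{-2}\E[B_t^1Z_0^1]\ee_1$, and $\|h\|=r/\varsigma$. It follows that $V(r\ee_1)\leq r^2/(2\varsigma^2)$. Applying \eqref{eq:harnack} on a half-ball of radius $1/r$, we also get $p_\infty(r\ee_1)\lesssim r^n\PP(Y_0^1\geq r,|Y_0^2|\leq1)$. So it suffices to prove that, for large $r$,
\begin{equation}\label{eq:goal}
\PP\big(Y_0^1\geq r,\ |Y_0^2|\leq1\big)\lesssim\exp\Big(-\frac{r^2}{2\varsigma^2}-cr^\theta\Big).
\end{equation}

We use the bound $\PP(Z_0^1\geq x)\leq e^{-x^2/(2\varsigma^2)}$ for $x\geq0$, and the following form of local nondeterminism. Let $t\leq0$ and $u\in(0,1]$, and set $\chi=\psi((\cdot-t)/u)$. Decompose $\omega=\omega^\perp+\zeta\chi\ee_2$. By Lemma \ref{lem:cm}(ii), $\operatorname{Var}\zeta=\|\chi\ee_2\|^{-2}\gtrsim u^{2H}$. The path $\omega^\perp$ determines $B^1$ on $\R_-$ and the increments of $B$ before time $t-u$. Consequently:
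\begin{itemize}
\item[$(*)$] given $(\omega^\perp,U)$, a Wiener integral against $B^2$ whose integrand is at least $e^{-1}$ on $[t-u,t]$ has conditional density $\lesssim u^{-H}$.
\end{itemize}

\begin{proof}[Proof of \textup{(i)}]
Let
\begin{equation}\label{eq:ex1}
b(y)=-y-\tfrac12f(y)\ee_1,\qquad f(y)=\sqrt{y_2^2+\langle y_1\rangle^{-2}}-\langle y_1\rangle^{-1}.
\end{equation}
The function $f$ is smooth, its derivatives grow at most polynomially, and $|\nabla f|\leq\sqrt2$. So $b$ is strictly contractive and satisfies \Sk{} for every $k$. Moreover,
\[
\big(|y_2|-\langle y_1\rangle^{-1}\big)_+\leq f(y)\leq|y_2|.
\]
The stationary solution satisfies $Y^2=Z^2$ and $Y_t^1=Z_t^1-\frac12\int_{-\infty}^te^{s-t}f(Y_s)\,ds$.

Choose $\delta\in(0,1]$ with $\varrho\geq\frac12$ on $[-\delta,0]$, and let
\[
G=\Big\{\sup_{[-\delta,0]}|\tilde Z|+2\int_{-\infty}^0e^s|Z_s^2|\,ds\leq\frac r4\Big\}.
\]
This event is independent of $Z_0^1$, and $\PP(G^c)\lesssim e^{-cr^2}$ by Fernique's theorem. If $Y_0^1\geq r$, then $Z_0^1\geq r$. If $G$ occurs as well, then $Y^1\geq r/4$ on $[-\delta,0]$, and hence
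\[
Z_0^1\geq r+\frac1{2e}\int_{-\delta}^0|Z_s^2|\,ds-\frac1r.
\]
Since $Z^1$ and $Z^2$ are independent, we obtain
\begin{equation}\label{eq:ex1bound}
\PP(Y_0^1\geq r)\lesssim e^{-r^2/(2\varsigma^2)}\Big(e^{-cr^2}+\E\exp\Big(-cr\int_{-\delta}^0|Z_s^2|\,ds\Big)\Big).
\end{equation}

We finish with the usual small-ball argument by successive conditioning, as in \cite{MR95}. For an integer $N\geq1$, Jensen's inequality and $N$ applications of $(*)$ with $u=\delta/N$ bound the expectation in \eqref{eq:ex1bound} by
\[
\sup_{t\in[-\delta/N,0]}\E\exp\Big(-\frac{cr\delta}N\sum_{j=0}^{N-1}|Z^2_{t-j\delta/N}|\Big)\leq\Big(\frac{CN^{1+H}}r\Big)^N.
\]
For $N=\lfloor c'r^{1/(1+H)}\rfloor$ with $c'$ small, this is at most $e^{-N}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\vartheta:\R\to[0,1]$ be smooth, equal to one on $[-\frac14,\frac14]$, and supported in $[-\frac12,\frac12]$. Set
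\begin{equation}\label{eq:ex2}
b(y)=-y+2y_2\,\vartheta\big(y_2/\langle y_1\rangle\big)\,\ee_2.
\end{equation}
All derivatives of $b$ of positive order are bounded, and $\langle b(y),y\rangle\leq\frac12(1-|y|^2)$. By \cite[Theorem 1.1]{HO07} there is a unique stationary solution, and it satisfies $Y^1=Z^1$.

Since $H>\frac12$,
\[
\varrho(t)=\frac{H(2H-1)}{\varsigma^2}\int_0^\infty\!\!\int_0^\infty e^{-u-s}|t-u+s|^{2H-2}\,du\,ds\gtrsim(1+|t|)^{2H-2}.
\]
Put $T=r^{2/(5-4H)}$, so that $rT^{2H-2}=\sqrt T$. Then $r\varrho\geq8M$ on $[-T,0]$, where $M=c\sqrt T$ with $c$ small. Let $X_s=\int_s^0e^{s-u}\,dB_u^2$ and
\[
G=\Big\{\sup_{[-T,0]}|\tilde Z|\leq4M,\ \sup_{[-T,0]}|X|<M-1\Big\}.
\]
This event is independent of $Z_0^1$. We have $X_s=\bar Z_s-e^s\bar Z_0$, where the process $\bar Z_s=\int_s^\infty e^{s-u}\,dB^2_u$ is stationary. Applying Fernique's theorem to $Z^1$ and $\bar Z$ on unit intervals, we get $\PP(G^c)\lesssim Te^{-cT}$.

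Suppose that $G$ occurs, $Z_0^1\geq r$, and $|Y_0^2|\leq1$. Then $Y^1\geq4M$ on $[-T,0]$. So the second component of $b(Y_t)$ equals $Y_t^2$ whenever $t\in[-T,0]$ and $|Y_t^2|\leq M$. If $|Y^2|\leq M$ on $[s,0]\subset[-T,0]$, solving this linear equation gives
\[
Y_s^2+X_s=e^sY_0^2,
\]
and hence $|Y_s^2|<M$. By continuity, $|Y^2|$ never reaches $M$ on $[-T,0]$. Therefore $|Y_{-T}^2+X_{-T}|\leq e^{-T}$.

Use \eqref{eq:adapted} with $s=-T$, and apply $(*)$ with $t=-T+1$ and $u=1$. The conditioning fixes $Z_0^1$ and $Y_{-T}$, so the event $\{|Y_{-T}^2+X_{-T}|\leq e^{-T}\}$ has conditional probability $\lesssim e^{-T}$. Altogether,
\[
\PP\big(Y_0^1\geq r,\ |Y_0^2|\leq1\big)\lesssim e^{-r^2/(2\varsigma^2)}\big(Te^{-cT}+e^{-T}\big),
\]
which gives \eqref{eq:goal}.
\end{proof}

{\small
\begin{thebibliography}{AGRT25}
\bibitem[AGRT25]{AGRT25} L. Anzeletti, L. Galeati, A. Richard, and E. Tanr\'e. On the density of singular SDEs with fractional noise and applications to McKean--Vlasov equations. arXiv:2506.11900, 2025.
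\bibitem[BGW26]{BGW26} H. Boedihardjo, X. Geng, and S. Wang. Optimal tail estimates for differential equations driven by fractional Brownian motion. arXiv:2610.06152, 2026.
\bibitem[Bog98]{Bog98} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem[Fan15]{Fan15} X. Fan. Integration by parts formula and applications for SDEs driven by fractional Brownian motions. \emph{Stoch. Anal. Appl.} 33 (2015), 199--212.
\bibitem[FW12]{FW12} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. 3rd ed., Springer, 2012.
\bibitem[GOT20]{GOT20} B. Gess, C. Ouyang, and S. Tindel. Density bounds for solutions to differential equations driven by Gaussian rough paths. \emph{J. Theoret. Probab.} 33 (2020). arXiv:1712.02740.
\bibitem[Hai05]{Hai05} M. Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33 (2005), 703--758.
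\bibitem[HO07]{HO07} M. Hairer and A. Ohashi. Ergodic theory for SDEs with extrinsic memory. \emph{Ann. Probab.} 35 (2007), 1950--1977.
\bibitem[LPS23]{LPS23} X.-M. Li, F. Panloup, and J. Sieber. On the (non-)stationary density of fractional-driven stochastic differential equations. \emph{Ann. Probab.} 51 (2023). arXiv:2204.06329.
\bibitem[MM25]{MM25} A. Mayorcas and {\L}. M\k{a}dry. Ergodic theory for fractional SDE with singular coefficients. arXiv:2511.20556, 2025.
\bibitem[MR95]{MR95} D. Monrad and H. Rootz\'en. Small values of Gaussian processes and functional laws of the iterated logarithm. \emph{Probab. Theory Related Fields} 101 (1995), 173--192.
\bibitem[MS24]{MS24} B. Meerson and P. V. Sasorov. Fractional Brownian motion in confining potentials: non-equilibrium distribution tails and optimal fluctuations. arXiv:2407.08461, 2024.
\bibitem[Tal93]{Tal93} M. Talagrand. New Gaussian estimates for enlarged balls. \emph{Geom. Funct. Anal.} 3 (1993), 502--526.
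\bibitem[Wan14]{Wan14} F.-Y. Wang. Integration by parts formula and shift Harnack inequality for stochastic equations. \emph{Ann. Probab.} 42 (2014), 994--1019.
\end{thebibliography}
}

\end{document}
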